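\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
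\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Orbit spaces that embed in no Poisson manifold]{Reduction along paths and Poisson orbit spaces that embed in no Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orbit space of a Poisson involution need not embed, even locally, in a Poisson manifold of any finite dimension. One example is the quotient of an affine Poisson structure on $\bR^9$ by a change of signs. It is also the orbit space of a proper Hamiltonian action on a cotangent bundle. The obstruction comes from a Lie-theoretic result, which produces derivations of a holomorphic Lie algebroid out of its space of paths modulo homotopies. Further examples include symmetric squares of generic log-canonical Poisson structures and an affine variety with finitely many symplectic leaves.
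\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dividing a Poisson manifold by a proper group of symmetries produces a space which is usually singular, but whose functions still carry a Poisson bracket \cite{FOR}. Invariant theory embeds this space locally in some $\bR^r$. The \emph{Poisson embedding problem} asks whether this can be done so that the bracket is the restriction of a Poisson structure on $\bR^r$. In mechanical terms, it asks whether the reduced equations are the restriction of a smooth Hamiltonian system on a Poisson manifold. The problem goes back to a conjecture of Cushman and Weinstein, see \cite{LMS,Eg,Mc}. It is known that the smallest $r$ allowed by invariant theory may fail, and that a much larger $r$ may then succeed. This leaves the question of whether some finite $r$ always works.

In this paper we show that the answer is negative, already for actions of $\bZ_2$. We first describe the objects involved, then state the results and sketch the argument.

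\medskip

\noindent{\bf Main ingredients.}
Let a Lie group $\Gamma$ act properly on a Poisson manifold $M$, preserving the bracket. A {\bf local Poisson embedding} of $M/\Gamma$ at the orbit of $x$ is an invariant Poisson map $F$, from an invariant neighborhood of $x$ to a finite-dimensional Poisson manifold $P$, such that every invariant smooth function agrees near $x$ with the pullback of a smooth function on $P$.

Our obstruction involves the isotropy Lie algebra $\g_x=\ker\pi_x^\sharp\subset T_x^*M$ and Chevalley's replicas. If $T$ is an endomorphism of a finite-dimensional complex vector space and $\varphi:\bC\to\bC$ is $\bQ$-linear, the {\bf replica} $T^\varphi$ acts as the scalar $\varphi(\lambda)$ on the generalized $\lambda$-eigenspace of $T$. We call a subalgebra $\fl$ of a complex Lie algebra $\g$ {\bf replica-stable} if, for every $h\in\g$ and every $\varphi$, there is $y\in\g$ with
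\begin{equation}\label{eq:stable}
\big((\ad_h)^\varphi-\ad_y\big)(\fl)\subset\fl .
\end{equation}
For real Lie algebras the term refers to the complexifications.

\medskip

\noindent{\bf Main results.}
Give $M=\bR^9$ coordinates $h$, $e_j$ for $j\in\bZ/4$, and $q_1,q_2,p_1,p_2$. Consider the Poisson structure whose nonzero brackets of coordinates are, up to skew-symmetry,
\begin{equation}\label{eq:example}
\{h,e_j\}=e_{j+1},\qquad \{q_1,p_1\}=\{q_2,p_2\}=1 .
\end{equation}
Let $\sigma$ be the Poisson involution that fixes $e_0,e_2$ and changes the sign of the other seven coordinates.

\begin{theorem}\label{thm:A}
The orbit space $\bR^9/\sigma$ has no local Poisson embedding at the origin. More precisely, over $\bK=\bR$ or $\bC$, the algebra of $\sigma$-invariant formal power series is not a Poisson quotient of $\bK[[z_1,\dots,z_r]]$, for any $r$ and any Poisson bracket on the latter. The space $\bR^9/\sigma$ is also the orbit space of a proper Hamiltonian action on a cotangent bundle.
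\end{theorem}

The formal statement excludes real analytic, holomorphic and algebraic embeddings as well. It is an instance of a general obstruction, which depends only on first-order data at a fixed point.

\begin{theorem}\label{thm:B}
Let $\sigma$ be a Poisson involution of $M$ fixing a point $x$. Assume that $d_x\sigma$ has the eigenvalue $-1$ with multiplicity at least four on the tangent space to the symplectic leaf through $x$. If $M/\sigma$ has a local Poisson embedding at the orbit of $x$, then the fixed subalgebra $\g_x^\sigma\subset\g_x$ is replica-stable.
\end{theorem}

\medskip

\noindent{\bf Summary of arguments and outline.}
The difficulty is that nothing is known about the ambient manifold $P$, not even its dimension. We deal with this using the integration of Lie algebroids by paths, which also appears in the dimensional reduction of Cabrera and Cueca \cite{CC}. They transgress structures on a Lie algebroid along an interval and reduce by algebroid homotopies, which turns these structures into multiplicative ones on a groupoid. We keep one end of the interval fixed, and apply path integration to morphisms and derivations. It replaces $P$ by a Lie group, where linear algebra supplies new symmetries. We then carry these symmetries back to the algebroid.

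Let $V$ be the $(-1)$-eigenspace in Theorem \ref{thm:B}. The steps are
\begin{equation}\label{eq:steps}
P\ \overset{(1)}{\rightsquigarrow}\ \text{formal algebroid on }V\ \overset{(2)}{\rightsquigarrow}\ \text{polynomial algebroid }A\ \overset{(3)}{\rightsquigarrow}\ K\curvearrowright Q\ \overset{(4)}{\rightsquigarrow}\ \eqref{eq:stable}.
\end{equation}
In Step (1) we pull $T^*P$ back to $V$. The result is a Lie algebroid with a morphism to $\g_x$, which is onto away from the origin and has image $\g_x^\sigma$ at the origin. In Step (2), the quadratic functions on $V$ give an action of $\mathfrak{sp}(V)$ that makes the structure functions polynomial. We can then work over $\bC$. These two steps occupy Section \ref{sec:prop}.

In Step (3) we reduce the space of $A$-paths in $V\setminus\{0\}$ to a principal $K$-bundle $Q$. Every replica $(\ad_h)^\varphi$ lifts to a derivation of the Lie algebra of $K$. In Step (4), that derivation is shown to come from a derivation of $A$ defined on all of $V$, and evaluating at the origin gives \eqref{eq:stable}. This is done in Section \ref{sec:main}.

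Sections \ref{sec:prelI} and \ref{sec:prelII} contain the background. Section \ref{sec:ex} contains the examples, beginning with the proof of Theorem \ref{thm:A}.

\medskip

\noindent{\bf Related results in the literature.}
Egilsson \cite{Eg} proved that, for the circle actions in $1{:}1{:}\pm2$ resonance, the bracket does not extend to the Euclidean space given by a Hilbert basis. Davis \cite{Da} studied the least dimension of an ambient Poisson manifold, the Poisson embedding dimension. McMillan \cite{Mc} showed that a quotient $\bR^4/\bZ_n$, with $n$ odd, has no Poisson embedding in $\bR^{2n+6}$, although it embeds there as a variety. For $n=3$ he constructed a Poisson embedding in $\bR^{78}$. These obstructions concern a fixed ambient dimension. We know of no earlier orbit space whose Poisson embedding dimension is infinite.

Levi decompositions were applied to the embedding problem in \cite{Mc}, and Step (2) uses the formal Levi argument for Lie algebroids, see \cite{We,DZ}. Step (1) leads to a question of the kind raised by Androulidakis and Zambon \cite{AZ}, namely whether a given involutive module is the image of a Lie algebroid of finite rank. See \cite{DHKQ} for recent constructions of such algebroids. Lerman and Louis \cite{LL} point out a link between that question and Poisson extension problems. The integration of Lie algebroids by paths is due to Cattaneo and Felder \cite{CaF} and Crainic and Fernandes \cite{CF}. The correspondence between derivations and multiplicative vector fields is due to Mackenzie and Xu \cite{MX}.

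\medskip

\noindent{\bf Outlook.}
In Theorem \ref{thm:A}, either the manifold being divided is not symplectic or the group is not compact. We do not settle whether the quotient of a \emph{symplectic} manifold by a \emph{compact} group, the setting of \cite{Eg,Mc}, always has local Poisson embeddings in high dimension. Theorem \ref{thm:B} says nothing there, since $\g_x=0$. We also do not know the least dimension of a counterexample.

\medskip

\noindent{\bf About the presentation.}
No path integral enters the proofs. All Lie algebras called $\g$, $\fh$ or $\fk$ are finite-dimensional, and all Lie algebroids have finite rank. Hamiltonian vector fields are $X_f=\{f,\cdot\}$.

\section{Preliminaries I: Poisson algebras and replicas}\label{sec:prelI}

\subsection{Formal embeddings}
Let $\bK=\bR$ or $\bC$. Poisson brackets on $\bK[[z_1,\dots,z_r]]$ have the form $\{g,g'\}=\sum\pi_{ij}\,\partial_ig\,\partial_jg'$, where $\pi_{ij}=\{z_i,z_j\}$.

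\begin{definition}
A complete local Poisson $\bK$-algebra $\cB$ is {\bf embeddable} if there is a surjective Poisson morphism $\bK[[z_1,\dots,z_r]]\to\cB$, for some $r$ and some Poisson bracket.
\end{definition}

Such a morphism is local, hence continuous. Poisson quotients and complexifications of embeddable algebras are embeddable.

\begin{lemma}\label{lem:taylor}
Let $\sigma$ be a Poisson involution of $M$ fixing $x$, and let $\widehat\cO_x$ be the algebra of Taylor series at $x$. If $M/\sigma$ has a local Poisson embedding at the orbit of $x$, then $\widehat\cO_x^{\,\sigma}$ is embeddable.
\end{lemma}

\begin{proof}
The embedding $F$ induces a Poisson morphism $\widehat\cO_{F(x)}\to\widehat\cO_x^{\,\sigma}$. By Borel's lemma and averaging, each invariant series is the Taylor series of an invariant function. Hence the morphism is onto.
\end{proof}

\subsection{The model algebra of an involution}\label{subsec:model}
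Let $\g$ be a Lie algebra over $\bK$ with an involutive automorphism $\sigma$, and let $\g^\pm$ be the eigenspaces of $\sigma$. Let $V$ be a symplectic vector space. We denote by $R$ the Poisson algebra of formal power series on $V$, by $\fm$ its maximal ideal, and by $R^\pm$ its even and odd parts.

We make $R\oplus(R\otimes\g)$ a Poisson algebra in which $R\otimes\g$ is an ideal of square zero, with bracket
\begin{equation}\label{eq:modelbracket}
\{f+u,f'+u'\}=\{f,f'\}+X_f(u')-X_{f'}(u)+[u,u'] .
\end{equation}
Here $f,f'\in R$ and $u,u'\in R\otimes\g$, and $[u,u']$ is the $R$-bilinear extension of the bracket of $\g$. The involution $(-1,\sigma)$ acts on this algebra, with invariants
\begin{equation}\label{eq:model}
\cB(\g,V):=R^+\oplus(R^+\otimes\g^+)\oplus(R^-\otimes\g^-).
\end{equation}

\begin{example}\label{ex:product}
Let $N$ be a Poisson manifold whose bivector vanishes at $o$, and let $\sigma$ be a Poisson involution fixing $o$. The ideal $\fm_o$ of $o$ and its square are Poisson ideals, and $\fm_o/\fm_o^2$ is the isotropy Lie algebra $\g$ at $o$. Reduction modulo $\fm_o^2$ is an equivariant Poisson surjection from the Taylor series on $N\times V$ onto $R\oplus(R\otimes\g)$. By averaging, the invariant series surject onto $\cB(\g,V)$. So $\cB(\g,V)$ is embeddable whenever the algebra of invariant series on $N\times V$ is.
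\end{example}

\subsection{Replicas}\label{subsec:replicas}
We use three facts about the operators $T^\varphi$.
\begin{enumerate}
\item[(a)] If $T$ is a derivation of a Lie algebra, so is $T^\varphi$. Indeed, the bracket of the generalized eigenspaces for $\lambda$ and $\mu$ lies in the one for $\lambda+\mu$, and $\varphi$ is additive.
\item[(b)] If a linear map $f$ satisfies $fT=Sf$, then $fT^\varphi=S^\varphi f$, because $f$ respects generalized eigenspaces.
\item[(c)] A complex Lie algebra of matrices is the Lie algebra of an algebraic group if and only if it contains $T^\varphi$ for all of its elements $T$ and all $\varphi$. This is Chevalley's criterion \cite{Ch}, see also \cite[\S7]{Bo}.
\end{enumerate}
Only (a) and (b) are needed for Theorems \ref{thm:A} and \ref{thm:B}. By (c), a subalgebra of $\g$ can fail to be replica-stable only when $\ad(\g)$ is not algebraic.

\section{Preliminaries II: Lie algebroids and path integration}\label{sec:prelII}

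\subsection{Morphisms and derivations}
Let $(A,[\cdot,\cdot],\rho)$ be a holomorphic Lie algebroid. A {\bf morphism} $\psi:A\to\g$ to a complex Lie algebra is a holomorphic fiberwise linear map such that
\begin{equation}\label{eq:morphism}
\psi([a,b])=\rho(a)\big(\psi(b)\big)-\rho(b)\big(\psi(a)\big)+[\psi(a),\psi(b)]
\end{equation}
for local sections $a,b$. It restricts to a Lie algebra morphism on each $\ker\rho_v$.

A {\bf derivation} of $A$ consists of a $\bC$-linear operator $D$ on the sheaf of sections and a holomorphic vector field $Y$, its symbol, such that
\[
D(fa)=Y(f)a+fDa,\qquad D[a,b]=[Da,b]+[a,Db],\qquad \rho(Da)=[Y,\rho(a)] .
\]
If $A$ has a global frame $(\varepsilon_\alpha)$, a derivation is determined by the components of $Y$ and the functions $d_\alpha^\beta$ with $D\varepsilon_\alpha=\sum d_\alpha^\beta\varepsilon_\beta$.

We will also use formal Lie algebroids. These are free $R$-modules of finite rank, with a bracket and an anchor into the module $\fX$ of formal vector fields on $V$.

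\subsection{Integration through paths}\label{subsec:paths}
An $A$-path is a curve $a(t)$ in $A$, with $t\in[0,1]$, whose base curve has velocity $\rho(a(t))$. The source-simply connected groupoid of an integrable Lie algebroid consists of $A$-paths modulo $A$-homotopies \cite{CaF,CF}. We need only its source fibers, in the following case.

\begin{theorem}[\cite{CF,LSX}]\label{thm:paths}
Let $A$ be a transitive holomorphic Lie algebroid over a connected complex manifold $U$ with $\pi_1(U)=\pi_2(U)=0$, and fix $v\in U$. Let $Q$ be the set of $A$-homotopy classes of $A$-paths starting at $v$. Then $Q$ is a simply connected complex manifold, and the end-point map $Q\to U$ is a holomorphic principal bundle. Its structure group $K$ is connected and simply connected, with Lie algebra $\fk=\ker\rho_v$. Moreover, $A\simeq TQ/K$ as holomorphic Lie algebroids.
\end{theorem}

Indeed, the monodromy groups of the underlying real algebroid are images of $\pi_2(U)$, so this algebroid is integrable by \cite{CF}. Its source-simply connected groupoid is holomorphic by \cite{LSX}, and $Q$ is a source fiber. The homotopy sequence of $Q\to U$ gives $\pi_0(K)=\pi_1(K)=0$.

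We let $K$ act on the left. A section $a$ of $A$ corresponds to a $K$-invariant vector field $\vec a$ on $Q$, and this correspondence preserves brackets. The Lie algebra of $K$ is identified with $\ker\rho_v$ through the orbit of the constant path $\gamma_0$.

\medskip

\noindent{\bf Transgression of a morphism.}
Let $\psi:A\to\g$ be a morphism. Let $G$ be the simply connected complex group of $\g$, with left Maurer--Cartan form $\vartheta$. The formula $\alpha(\vec a)=\psi(a)$ defines a $K$-invariant $\g$-valued holomorphic $1$-form on $Q$, and \eqref{eq:morphism} reads
\begin{equation}\label{eq:MC}
d\alpha(\eta,\eta')=-[\alpha(\eta),\alpha(\eta')] .
\end{equation}
As $Q$ is simply connected, there is a unique holomorphic map $\Psi:Q\to G$ with
\[
\Psi^*\vartheta=\alpha,\qquad \Psi(\gamma_0)=1 .
\]
Its value on the class of $a(t)$ is $g(1)$, where $g^{-1}\dot g=\psi(a(t))$ and $g(0)=1$. For $k\in K$, the map $\gamma\mapsto\Psi(k\gamma)$ also pulls $\vartheta$ back to $\alpha$. Hence
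\begin{equation}\label{eq:equiv}
\Psi(k\gamma)=\chi(k)\Psi(\gamma),\qquad\text{where }\chi(k):=\Psi(k\gamma_0).
\end{equation}
Thus $\chi:K\to G$ is a homomorphism, with differential $\psi_v|_\fk$.

\medskip

\noindent{\bf Multiplicative vector fields.}
A derivation $\delta$ of $\g$ generates a one-parameter group of automorphisms of $G$, and so a holomorphic vector field $\delta_G$. The multiplication $G\times G\to G$ relates $(\delta_G,\delta_G)$ to $\delta_G$. The automorphism at time $t$ pulls $\vartheta$ back to $e^{t\delta}\vartheta$. Setting $c=\vartheta(\delta_G):G\to\g$, Cartan's formula therefore gives
\begin{equation}\label{eq:c}
\delta\circ\vartheta=L_{\delta_G}\vartheta=dc-[c,\vartheta] .
\end{equation}
In the same way, a derivation $\theta$ of $\fk$ gives a vector field $\theta_K$ on $K$. If $\psi_v\circ\theta=\delta\circ\psi_v$ on $\fk$, then $\chi$ intertwines the two groups of automorphisms, and so it relates $\theta_K$ to $\delta_G$.

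\section{Some properties of Poisson embeddings}\label{sec:prop}

This section carries out Steps (1) and (2) of \eqref{eq:steps}. We take $\bK=\bC$ and $V\neq0$, and we fix a surjective Poisson morphism
\[
\Phi:\bC[[z_1,\dots,z_r]]\longrightarrow\cB(\g,V).
\]

\subsection{The Lie algebroid of an embedding}
Write $\Phi(g)=F^*g+u(g)$, with $F^*g\in R$ and $u(g)\in R\otimes\g$. Put $F_i=F^*z_i$ and $u_i=u(z_i)$. Since $R\otimes\g$ is a Poisson ideal of square zero, $F^*$ is a Poisson morphism and
\begin{equation}\label{eq:u}
u(g)=\sum_iF^*(\partial_ig)\,u_i .
\end{equation}
This holds for polynomials by the Leibniz rule, and for all $g$ by continuity.

Let $A$ be the free $R$-module with basis $\varepsilon_1,\dots,\varepsilon_r$, and set $d_Fg=\sum_iF^*(\partial_ig)\varepsilon_i$. Geometrically, $A$ is the pullback of the cotangent bundle of the ambient space. Define
\[
\rho(\varepsilon_i)=X_{F_i},\qquad \psi(\varepsilon_i)=u_i,\qquad [\varepsilon_i,\varepsilon_j]=d_F\pi_{ij}.
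\]
Extend $\rho$ and $\psi$ by $R$-linearity, and extend the bracket by the Leibniz rule. We write $A_0=A/\fm A$, and $\psi_0:A_0\to\g$ for the map induced by $\psi$.

\begin{proposition}\label{prop:formal}
These formulas make $A$ a formal Lie algebroid and $\psi:A\to\g$ a morphism. Furthermore:
\begin{enumerate}
\item[(i)] $\rho(A)\subset\fm\fX$ and $\psi_0(A_0)=\g^+$;
\item[(ii)] the image of $(\rho,\psi):A\to\fX\oplus(R\otimes\g)$ contains $(X_s,0)$ for every quadratic form $s$ on $V$;
\item[(iii)] $(\rho,\psi)$ becomes surjective over the fraction field of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The chain rule and \eqref{eq:u} give
\begin{equation}\label{eq:dF}
\rho(d_Fg)=X_{F^*g},\qquad\psi(d_Fg)=u(g).
\end{equation}
Since $F^*\pi_{ij}=\{F_i,F_j\}$, the anchor preserves brackets of basis elements, and hence all brackets. The Jacobiator is therefore $R$-trilinear. For any $g$ we have
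\[
[\varepsilon_i,d_Fg]=\sum_{j,k}F^*(\pi_{ik}\,\partial_k\partial_jg)\,\varepsilon_j+\sum_jF^*(\partial_jg)\,d_F\pi_{ij}=d_F\{z_i,g\}.
\]
Thus $[\varepsilon_i,[\varepsilon_j,\varepsilon_k]]=d_F\{z_i,\{z_j,z_k\}\}$, and the Jacobi identity follows.

By \eqref{eq:modelbracket}, the component of $\Phi(\pi_{ij})=\{\Phi(z_i),\Phi(z_j)\}$ in $R\otimes\g$ is
\[
u(\pi_{ij})=X_{F_i}(u_j)-X_{F_j}(u_i)+[u_i,u_j].
\]
This is \eqref{eq:morphism} on basis elements. The difference of the two sides of \eqref{eq:morphism} is $R$-bilinear, so $\psi$ is a morphism.

By \eqref{eq:dF} and the surjectivity of $\Phi$, the image of $(\rho,\psi)$ is the $R$-span of the pairs $(X_f,u)$ with $f+u\in\cB(\g,V)$. Now (i) and (ii) can be read off \eqref{eq:model}, since even series have no linear term and odd series vanish at the origin. For (iii), the fields $X_s$ span the tangent space of $V$ at each nonzero point, and the image contains $0\oplus(\fm\otimes\g)$.
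\end{proof}

\subsection{From power series to polynomials}
Let $\fs\simeq\mathfrak{sp}(V)$ be the Lie algebra of quadratic forms on $V$, acting on $R$ by Hamiltonian vector fields. The two properties we need are that $\fs$ is semisimple, and that the factors of $R=\prod_kS^kV^*$ are irreducible and pairwise non-isomorphic representations.

\begin{proposition}\label{prop:poly}
There is a holomorphic Lie algebroid structure on the trivial bundle $V\times A_0\to V$, with a morphism $\psi$ to $\g$, such that:
\begin{enumerate}
\item[(i)] $\rho_0=0$ and $\psi_0(A_0)=\g^+$;
\item[(ii)] $(\rho_v,\psi_v):A_0\to T_vV\oplus\g$ is surjective for every $v\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be as in Proposition \ref{prop:formal}. Since $\rho(A)\subset\fm\fX$, each $\fm^kA$ is a Lie ideal of finite codimension. Consider
\[
\fb=\{a\in A\ |\ \psi(a)=0\text{ and }\rho(a)=X_s\text{ for some }s\in\fs\},\qquad \fb_k=\fb\cap\fm^kA .
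\]
This is a Lie subalgebra of $A$. It is $\fm$-adically closed, so $\fb=\varprojlim\fb/\fb_k$. The map $\fb\to\fs$ is onto by Proposition \ref{prop:formal}(ii). It kills $\fb_1$, because $\rho(\fm A)\subset\fm^2\fX$.

By Levi's theorem, any surjection from a finite-dimensional Lie algebra onto $\fs$ splits. Choose a splitting $\fs\to\fb/\fb_1$. Given a splitting $\fs\to\fb/\fb_k$, apply Levi's theorem to the preimage of its image in $\fb/\fb_{k+1}$. This lifts the splitting one step further. In the limit we get a Lie algebra morphism $\iota:\fs\to A$ with
\[
\rho(\iota(s))=X_s,\qquad\psi(\iota(s))=0 .
\]

Let $\fs$ act on $A$ through $[\iota(s),\cdot]$. By complete reducibility, each projection $A/\fm^{k+1}A\to A/\fm^kA$ has an equivariant linear section. Composing these sections gives an equivariant section $A_0\to A$. It extends to an equivariant isomorphism of $R$-modules $R\otimes A_0\simeq A$. In this frame the structure consists of three linear maps
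\[
\rho:A_0\to R\otimes V,\qquad[\cdot,\cdot]:\Lambda^2A_0\to R\otimes A_0,\qquad\psi:A_0\to R\otimes\g .
\]
They are equivariant, with $\fs$ acting trivially on $\g$. For the first two this follows from the Lie algebroid axioms. For the third it follows from \eqref{eq:morphism} and $\psi\circ\iota=0$.

Each of the three maps can be viewed as an equivariant map from a finite-dimensional representation to $\prod_kS^kV^*$. Such a map has only finitely many nonzero components, since the source has finitely many irreducible summands. So the structure functions are polynomials. They define a holomorphic Lie algebroid and a morphism on all of $V$, and (i) holds.

The polynomial map $v\mapsto(\rho_v,\psi_v)$ is equivariant under the simply connected group $Sp(V)$, which is transitive on $V\setminus\{0\}$. Its rank is therefore constant there. By Proposition \ref{prop:formal}(iii), some minor of size $\dim V+\dim\g$ is a nonzero polynomial. This proves (ii).
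\end{proof}

\section{Lie-theoretic result and Poisson-geometric application}\label{sec:main}

We now carry out Steps (3) and (4), and then combine all four steps.

\subsection{Derivations from the reduced space of paths}
In this subsection $m\geq3$ and $U=\bC^m\setminus\{0\}$. We let $A$ be a holomorphic Lie algebroid on a trivial bundle over $\bC^m$, transitive over $U$. Since $U$ is homotopy equivalent to $S^{2m-1}$, Theorem \ref{thm:paths} applies to $A|_U$. We fix $v\in U$ and keep the notation $Q$, $K$, $\fk$ of Section \ref{subsec:paths}.

Two classical facts will be used. First, holomorphic functions on $U$ extend to $\bC^m$, by Hartogs' theorem. Second, since $m\geq3$,
\begin{equation}\label{eq:H1}
H^1(U,\cO)=0,
\end{equation}
see \cite{Sch}.

Let $\theta$ be a derivation of $\fk$ and let $W\subset U$ be open. We call a holomorphic vector field $\xi$ on $Q|_W$ {\bf $\theta$-equivariant} if the action map $K\times Q|_W\to Q|_W$ relates $(\theta_K,\xi)$ to $\xi$. For $\theta=0$ this just says that $\xi$ is $K$-invariant.

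\begin{proposition}\label{prop:extend}
For every derivation $\theta$ of $\fk$ there is a $\theta$-equivariant vector field $\xi$ on $Q$. The formula
\[
\overrightarrow{Da}=[\xi,\vec a]
\]
defines a derivation of $A|_U$, and this derivation extends to $\bC^m$. Over $U$, its symbol $Y$ is the projection of $\xi$.
\end{proposition}

\begin{proof}
Cover $U$ by open sets $W_i$ with trivializations $Q|_{W_i}\simeq K\times W_i$. The field $\xi_i=(\theta_K,0)$ is $\theta$-equivariant, because $\theta_K$ is multiplicative. The differences $\xi_i-\xi_j$ are $K$-invariant, so they form a \v Cech $1$-cocycle with values in $A|_U$.

As $A$ is a trivial bundle, \eqref{eq:H1} gives $H^1(U,A)=0$. Hence $\xi_i-\xi_j=\vec b_i-\vec b_j$ for sections $b_i$ of $A|_{W_i}$. The fields $\xi_i-\vec b_i$ glue to a $\theta$-equivariant field $\xi$.

The projection $Q\to U$ is $K$-invariant, so equivariance implies that $\xi$ projects to a vector field $Y$ on $U$. The action map relates $(\theta_K,\xi)$ to $\xi$ and $(0,\vec a)$ to $\vec a$. It therefore relates their bracket $(0,[\xi,\vec a])$ to $[\xi,\vec a]$. Thus $[\xi,\vec a]$ is invariant, and $D$ is well defined. The three axioms of a derivation follow from the properties of the bracket of vector fields on $Q$.

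Finally, the components of $Y$ and the functions $d_\alpha^\beta$ in a global frame extend across the origin by Hartogs' theorem. The axioms persist by continuity.
\end{proof}

\begin{remark}(Relation to the reduction of \cite{CC}.)
Use a global frame with structure functions $\rho^i_\alpha$, $c_{\alpha\beta}^\gamma$, and sum over repeated indices. The derivation $D$ is encoded by the degree two function
\[
H_D=Y^ip_i-d_\alpha^\gamma\,a^\alpha b_\gamma
\]
on $T^*[2]A[1]$. Write $\xi=\xi^\gamma\vec\varepsilon_\gamma$. Along the lift to $Q$ of an $A$-path, the definition of $D$ becomes
\[
\dot\xi^\gamma=c_{\beta\alpha}^\gamma\xi^\beta a^\alpha-d_\alpha^\gamma a^\alpha .
\]
Up to the sign of $p$, the constraints of \cite{CC} say that $a$ is an $A$-path and that $\dot b_\beta=\rho_\beta^ip_i-c_{\beta\alpha}^\gamma b_\gamma a^\alpha$. Combining these equations with $\rho^i_\beta\xi^\beta=Y^i$ gives
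\[
\int_0^1H_D\,dt=\big[\,b_\gamma\xi^\gamma\,\big]_{t=0}^{t=1}.
\]
So $\xi$ is what remains of $H_D$ after transgression along the interval and reduction. Proposition \ref{prop:extend} says that this process can be reversed, starting only from the reduced datum $\theta$ at a single point.
\end{remark}

We next compare the derivation $D$ with a morphism to a Lie algebra.

\begin{proposition}\label{prop:compare}
Let $\psi:A\to\g$ be a morphism. Let $\theta$ and $\delta$ be derivations of $\fk$ and $\g$ with $\psi_v\circ\theta=\delta\circ\psi_v$ on $\fk$, and let $D$, $Y$ be as in Proposition \ref{prop:extend}. Then there is a holomorphic map $y:\bC^m\to\g$ such that, for every section $a$,
\begin{equation}\label{eq:key}
Y\big(\psi(a)\big)-\psi(Da)=\rho(a)(y)+(\delta-\ad_y)\,\psi(a).
\end{equation}
\end{proposition}

\begin{proof}
With $\alpha$, $\Psi$, $\chi$ and $c$ as in Section \ref{subsec:paths}, define $y=\alpha(\xi)-c\circ\Psi$ on $Q$. Equivalently,
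\[
y(\gamma)=\vartheta\big(d\Psi(\xi_\gamma)-\delta_G(\Psi(\gamma))\big).
\]
We first check that $y$ is $K$-invariant. Let $\mu$ be the multiplication of $G$. We use \eqref{eq:equiv}, the equivariance of $\xi$, and the fact that $\chi$ relates $\theta_K$ to $\delta_G$. They give
\[
d\Psi(\xi_{k\gamma})=d\mu\big(\delta_G(\chi(k)),\,d\Psi(\xi_\gamma)\big).
\]
The multiplicativity of $\delta_G$ gives
\[
\delta_G(\Psi(k\gamma))=d\mu\big(\delta_G(\chi(k)),\,\delta_G(\Psi(\gamma))\big).
\]
The difference of these two vectors is the left translate by $\chi(k)$ of $d\Psi(\xi_\gamma)-\delta_G(\Psi(\gamma))$. Since $\vartheta$ is left-invariant, $y(k\gamma)=y(\gamma)$. So $y$ descends to $U$, and it extends to $\bC^m$ by Hartogs' theorem.

By Cartan's formula and \eqref{eq:MC},
\[
L_\xi\alpha=d(\alpha(\xi))-[\alpha(\xi),\alpha].
\]
Pulling \eqref{eq:c} back by $\Psi$ gives
\[
\delta\circ\alpha=d(c\circ\Psi)-[c\circ\Psi,\alpha].
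\]
Subtracting, we find $L_\xi\alpha=dy+(\delta-\ad_y)\circ\alpha$. On the other hand,
\[
(L_\xi\alpha)(\vec a)=\xi(\alpha(\vec a))-\alpha([\xi,\vec a])=Y(\psi(a))-\psi(Da).
\]
This proves \eqref{eq:key} on $U$, and hence everywhere.
\end{proof}

Evaluating \eqref{eq:key} at the origin yields our Lie-theoretic result.

\begin{theorem}\label{thm:lie}
Let $A$ be a holomorphic Lie algebroid on a trivial bundle over $\bC^m$, with $m\geq3$, and let $\psi:A\to\g$ be a morphism. Assume that $\rho_0=0$, and that $(\rho_v,\psi_v):A_v\to T_v\bC^m\oplus\g$ is surjective for all $v\neq0$. Then the subalgebra $\fl=\psi_0(A_0)$ of $\g$ is replica-stable.
\end{theorem}

\begin{proof}
Fix $h\in\g$ and a $\bQ$-linear map $\varphi$. By hypothesis $\psi_v:\fk\to\g$ is onto, so we can choose $\tilde h\in\fk$ with $\psi_v(\tilde h)=h$. Put
\[
\theta=(\ad_{\tilde h})^\varphi,\qquad\delta=(\ad_h)^\varphi .
\]
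By facts (a) and (b) of Section \ref{subsec:replicas}, these are derivations and $\psi_v\circ\theta=\delta\circ\psi_v$. Let $D$, $Y$ and $y$ be given by Propositions \ref{prop:extend} and \ref{prop:compare}.

We claim that $Y(0)=0$. In a global frame, $[Y,\rho(\varepsilon_\alpha)]=\sum d_\alpha^\beta\rho(\varepsilon_\beta)$. So the values of the fields $\rho(\varepsilon_\alpha)$ along an integral curve of $Y$ satisfy a homogeneous linear differential equation. If the curve starts at the origin, these values are initially zero, and so they remain zero. The origin is the only zero of the anchor, so the curve is constant. This proves the claim.

At the origin, \eqref{eq:key} now reads
\[
(\delta-\ad_{y(0)})\,\psi_0(a(0))=-\psi_0\big((Da)(0)\big)\in\fl .
\]
As $a$ is arbitrary, $\delta-\ad_{y(0)}$ preserves $\fl$.
\end{proof}

\begin{remark}(Where smoothness enters.)
The smoothness of the ambient Poisson space is what makes $A$ a free module, and freeness is what kills $H^1(U,A)$. No bound on the rank of $A$ is used. The condition $m\geq3$ is needed for \eqref{eq:H1}, and it accounts for the number four in Theorem \ref{thm:B}.
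\end{remark}

\subsection{Application: the obstruction to Poisson embeddings}
We begin with the model algebra.

\begin{corollary}\label{cor:model}
Let $\bK=\bR$ or $\bC$, and assume that $\dim V\geq4$. If $\cB(\g,V)$ is embeddable, then $\g^+\subset\g$ is replica-stable.
\end{corollary}

\begin{proof}
After complexifying, apply Theorem \ref{thm:lie} to the Lie algebroid of Proposition \ref{prop:poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the equivariant splitting theorem \cite{FM}. It says that, near a fixed point of a compact group of Poisson diffeomorphisms, $M$ is equivariantly isomorphic to a product of two factors. One is the symplectic tangent space to the leaf, with its linear action. The other is a Poisson manifold $N$ whose bivector vanishes at the base point. Decomposing the first factor into eigenspaces, we may assume that near $x$
\[
M=N\times V\times V',
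\]
where $\sigma$ acts by $-1$ on $V$ and trivially on $V'$. Both $V$ and $V'$ are symplectic, $\dim V\geq4$, and $\g_x$ is the isotropy Lie algebra of $N$.

We now remove the factor $V'$. Let $F$ be a local Poisson embedding with target $P$. Linear coordinates $w_a$ on $V'$ are invariant, so near $x$ we have $w_a=F^*\tilde w_a$ for functions $\tilde w_a$ on $P$. The matrix $(\{\tilde w_a,\tilde w_b\})$ is invertible at $F(x)$; call its inverse $(C^{ab})$. Near $F(x)$, the set $P'=\{\tilde w=0\}$ is then a Poisson manifold under the Dirac bracket
\[
\{g,g'\}-\sum_{a,b}\{g,\tilde w_a\}\,C^{ab}\,\{\tilde w_b,g'\}.
\]
The map $F$ sends $N\times V=\{w=0\}$ into $P'$. It pulls this formula back to the Dirac bracket of $N\times V$, which is the product bracket. Invariant functions on $N\times V$ extend to invariant functions on the product, so near $x$ they are pulled back from $P'$. Hence $F|_{N\times V}$ is a local Poisson embedding of $(N\times V)/\sigma$.

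By Lemma \ref{lem:taylor} and Example \ref{ex:product}, $\cB(\g_x,V)$ is embeddable. Corollary \ref{cor:model} finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

The first example proves Theorem \ref{thm:A}. The second shows that the obstruction occurs for generic members of a familiar family. The third shows that having finitely many symplectic leaves does not guarantee an embedding.

\subsection{An affine Poisson structure on $\bR^9$}\label{subsec:nine}
Let $\g$ be the Lie algebra with basis $h,e_0,e_1,e_2,e_3$, where the indices are in $\bZ/4$, and
\[
[h,e_j]=e_{j+1},\qquad[e_i,e_j]=0 .
\]
The formulas $\sigma(h)=-h$ and $\sigma(e_j)=(-1)^je_j$ define an automorphism, with $\g^+=\langle e_0,e_2\rangle$. The Poisson manifold \eqref{eq:example} is $\g^*\times V$ with $V=\bR^4$, and its involution is the one induced by $\sigma$ and $-1$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
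Over $\bC$, the operator $\ad_h$ is diagonalizable with eigenvalues $0,\pm1,\pm i$. Each of these satisfies $\bar\lambda=\lambda^3$. Taking for $\varphi$ the complex conjugation, we get $(\ad_h)^\varphi=(\ad_h)^3$. For any $y=th+\sum_jt_je_j$,
\[
\big((\ad_h)^3-\ad_y\big)(e_0)=e_3-te_1\notin\g^+ .
\]
So $\g^+$ is not replica-stable. By Corollary \ref{cor:model}, $\cB(\g,V)$ is not embeddable, over $\bR$ or over $\bC$. By Example \ref{ex:product}, neither is the algebra of invariant series on $\g^*\times V$. Lemma \ref{lem:taylor} then rules out smooth local embeddings.

For the last assertion, let $G$ be the simply connected real group of $\g$ and put $\Gamma=G\rtimes_\sigma\bZ_2$. Let $\Gamma$ act on $G\times\bR^2$, with $G$ acting by left translations on the first factor and the generator of $\bZ_2$ acting by $(\sigma,-1)$. This action is proper. Its lift to $S=T^*(G\times\bR^2)$ is proper and Hamiltonian.

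The subgroup $G$ acts freely on $S$, with Poisson quotient $\g^*\times\bR^4$. The sign convention for the Lie--Poisson bracket plays no role, since $-1$ on $\g^*$ exchanges the two conventions and commutes with $\sigma$. The remaining $\bZ_2$ acts by the involution above, so $S/\Gamma=\bR^9/\sigma$. Invariant functions and invariant Poisson maps on $S$ are the same as those on $\bR^9$.
\end{proof}

\begin{remark}
The invariant polynomials are generated by $e_0$, $e_2$ and the $28$ quadratic monomials in the other seven coordinates. So this orbit space embeds in $\bR^{30}$ when the bracket is ignored. Over $\bC$, the invariant polynomials form a finitely generated normal Poisson domain which is not a Poisson quotient of any smooth affine Poisson algebra. Indeed, completing such a presentation at the origin would contradict Theorem \ref{thm:A}.
\end{remark}

\subsection{Symmetric squares}
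For the flip of $M\times M$, replica-stability becomes a familiar condition.

\begin{corollary}\label{cor:square}
Let $M$ be a Poisson manifold of rank at least four at $x$, and let $\fh$ be its complexified isotropy Lie algebra at $x$. If the symmetric square $(M\times M)/\bZ_2$ has a local Poisson embedding at the orbit of $(x,x)$, then $\ad(\fh)\subset\mathfrak{gl}(\fh)$ is an algebraic Lie algebra.
\end{corollary}

\begin{proof}
The $(-1)$-eigenspace of the flip on the tangent space to the leaf is the antidiagonal, whose dimension is the rank at $x$. By Theorem \ref{thm:B}, the diagonal in $\fh\oplus\fh$ is replica-stable. Apply \eqref{eq:stable} to an element $(z,0)$. We obtain $(y_1,y_2)$ such that
\[
\big((\ad_z)^\varphi-\ad_{y_1},\ -\ad_{y_2}\big)
\]
preserves the diagonal. This means that $(\ad_z)^\varphi=\ad_{y_1-y_2}$. Chevalley's criterion now applies.
\end{proof}

\begin{example}(Log-canonical structures.)
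Consider $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ on $\bR^n$, with $n\geq7$, at the point $x=(1,1,1,1,1,0,\dots,0)$. Assume that the skew matrix $(\lambda_{ij})_{i,j\leq5}$ has rank four, and let $(c_i)$ span its kernel. Then the Poisson structure has rank four at $x$. Its isotropy Lie algebra has the basis $z=\sum_{i\leq5}c_i\,dx_i$ and $dx_j$ for $j>5$, with
\[
[z,dx_j]=\mu_j\,dx_j,\qquad[dx_j,dx_k]=0,\qquad\text{where }\mu_j=\sum_{i\leq5}c_i\lambda_{ij}.
\]
On the span of the $dx_j$, every inner derivation is a multiple of $\ad_z$. If $\mu_6$ and $\mu_7$ are linearly independent over $\bQ$, we can choose $\varphi$ with $\varphi(\mu_6)=0$ and $\varphi(\mu_7)=1$. Then $(\ad_z)^\varphi$ is not inner. These conditions hold for almost all $(\lambda_{ij})$. So, for almost all log-canonical structures in dimension at least seven, the symmetric square has no local Poisson embedding at the orbit of $(x,x)$.
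\end{example}

\subsection{A variety with finitely many symplectic leaves}
Corollary \ref{cor:model} also applies when the factor transverse to $V$ is singular. Let $\g$, $\sigma$ and $V$ be the complexifications of those in Section \ref{subsec:nine}, and let $E$ be the symplectic vector space $T^*\g$. The adjoint representation of $\g$ is faithful. Its cotangent lift therefore identifies $\g$, equivariantly for $\sigma$, with a Lie algebra of quadratic forms on $E$.

Let $\fn\subset\bC[E]$ be the ideal of the origin, and set
\[
B=\bC\oplus\g\oplus\fn^3\subset\bC[E],\qquad Z=\Spec\big(B\otimes\bC[V]\big)^\sigma .
\]
We have $\g\cdot\g\subset\fn^3$ and $\{\fn^2,\fn^3\}\subset\fn^3$. So $B$ is a Poisson subalgebra, and $\fn^3$ is a Poisson ideal of $B$. The algebra $B$ has finite codimension, so it is finitely generated.

\begin{proposition}
The affine Poisson variety $Z$ has finitely many symplectic leaves, and its normalization is the symplectic orbifold $(E\times V)/\sigma$. No neighborhood of the origin in $Z$ embeds as a Poisson subspace of a complex Poisson manifold.
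\end{proposition}

\begin{proof}
The map $E\to\Spec B$ is finite and bijective, and it is an isomorphism away from the origin. This gives the normalization. It also shows that $\Spec B\times V$ is the union of the two symplectic manifolds $(E\setminus\{0\})\times V$ and $\{0\}\times V$. In each of them, the fixed locus of $\sigma$ and its complement are symplectic and connected. Their images are the leaves of $Z$.

The quotient $B/\fn^3$ is the Poisson algebra $\bC\oplus\g$, in which $\g$ is an ideal of square zero. Hence the completed local ring of $Z$ at the origin has $\cB(\g,V)$ as a Poisson quotient. We saw in Section \ref{subsec:nine} that $\cB(\g,V)$ is not embeddable.
\end{proof}

\end{document}
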